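\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\title{Bipartite planar graphs have many 3-list-colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon and Tarsi proved that bipartite planar graphs can be colored from arbitrary lists of size three.
We show that an $n$-vertex graph of this kind always has $2^{\Omega(\sqrt n)}$ such colorings, and that it has
$2^{\Omega(n)}$ of them if it has no separating 4-cycle or if it is a stacked quadrangulation.
Without planarity, the Alon--Tarsi condition may give only subexponentially many colorings.
\end{abstract}

Most coloring theorems for planar graphs come with a counting counterpart.
A planar graph has exponentially many colorings from lists of size five~\cite{thom5}, from lists of size four if it is
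triangle-free~\cite{kp}, and from lists of size three if its girth is at least five~\cite{thom3}.
Gr\"otzsch's theorem is more delicate. Thomassen~\cite{thomsep} proved that a triangle-free plane graph without separating cycles of length four or five
has exponentially many 3-colorings, and Asadi, Dvo\v{r}\'ak, Postle, and Thomas~\cite{adpt} obtained the bound $2^{\sqrt{n/212}}$ for all
$n$-vertex triangle-free planar graphs. Yet no exponential bound holds in general~\cite{thomsep}, and the examples of Dvo\v{r}\'ak and Postle~\cite{dp}
have fewer than $64^{n^{0.731}}$ 3-colorings.

The difficulty is one of density. With three colors, exponential bounds are easy to get for colorable graphs with at most $(2-\varepsilon)n$ edges,
whereas a triangle-free planar graph may have $2n-4$. One other classical theorem lies at exactly this density.
Gr\"otzsch's theorem fails for lists~\cite{voigt}, but Alon and Tarsi~\cite{at} proved that every bipartite planar graph is 3-choosable.
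Their argument uses up all but a constant number of the available colors, and the statement is false for correspondence coloring~\cite{bk}.
We are not aware of any earlier lower bound, growing with $n$, on the number of colorings in their theorem.
Even the related question of weighted flexibility is recorded as undecided in~\cite[Table~1]{ccz}.

Here we prove the counterparts, for the Alon--Tarsi theorem, of both lower bounds quoted above.
A \emph{3-list-assignment} gives each vertex a list of three colors, and $P(G,L)$ denotes the number of $L$-colorings of a graph $G$.
All graphs are simple. A cycle in a plane graph is \emph{separating} if each of its two open sides contains a vertex.

\begin{theorem}\label{thm-nosep}
There exists $c>1$ such that $P(G,L)\ge c^n$ for every $n$-vertex bipartite plane graph $G$ without separating 4-cycles
and every 3-list-assignment $L$.
\end{theorem}

\begin{theorem}\label{thm-all}
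There exists $c>1$ such that $P(G,L)\ge c^{\sqrt n}$ for every $n$-vertex bipartite planar graph $G$ and every 3-list-assignment $L$.
\end{theorem}

The examples in~\cite{dp} are 2-degenerate and consist of deeply nested 4-cycles. It is therefore natural to look for bipartite examples among
\emph{stacked quadrangulations}, the plane graphs built from a 4-cycle by repeatedly placing a new vertex in an inner face and joining it to two
opposite vertices of that face. There are none, but planarity is needed to see this.

\begin{theorem}\label{thm-stacked}
If $G$ is an $n$-vertex stacked quadrangulation and $L$ is a 3-list-assignment, then $P(G,L)\ge 2^{(n-1)/1152}$.
\end{theorem}

\begin{theorem}\label{thm-few}
Let $\beta=\log_{360}359<1$. For infinitely many $n$, there is an $n$-vertex bipartite 2-degenerate graph $G$ with a 3-list-assignment $L$
such that $P(G,L)\le 4^{n^\beta}$.
\end{theorem}

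Every quadrangulation is glued from graphs covered by Theorems~\ref{thm-nosep} and~\ref{thm-stacked}. We have not been able to carry the exponential
bounds through the gluing, and so the following remains open.

\begin{conjecture}
Theorem~\ref{thm-all} holds with $c^n$ in place of $c^{\sqrt n}$.
\end{conjecture}

\section{Directed cycles}

Our main tool applies to all bipartite graphs and lists of all sizes. Its case $t=0$ is the theorem of Alon and Tarsi.
The proof refines the kernel argument of Bondy, Boppana, and Siegel (see~\cite{at}), with kernels obtained as fixed points of monotone maps
in the spirit of Fleiner~\cite{fleiner}.

\begin{lemma}\label{lemma-cycles}
Let $G$ be a bipartite graph with an orientation and a list assignment $L$ such that $|L(v)|>d^+(v)$ for every vertex $v$.
If the orientation has $t$ vertex-disjoint directed cycles, then $P(G,L)\ge (8/7)^t$.
\end{lemma}
\begin{proof}
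Let $A$ and $B$ be the sides of $G$, and let the colors be $1,\ldots,N$. A chord of a directed cycle lies in a shorter directed cycle, so we can take
the $t$ cycles to be induced. A \emph{mode} of one of these cycles consists of a direction of the cycle, a side ($A$ or $B$), and a bit.
Choose one of the eight modes for each cycle and direct the cycles accordingly; this does not alter the outdegrees.

We color $G$ in rounds $\alpha=1,\ldots,N$. If $v$ is uncolored at the start of round $\alpha$, its \emph{slack} is
$$s_\alpha(v)=|\{\gamma\in L(v):\gamma\ge\alpha\}|-|\{\text{uncolored outneighbors of }v\}|-1.$$
Thus $s_1(v)\ge 0$. An uncolored vertex $v$ with $\alpha\in L(v)$ is \emph{active}, unless it lies on a cycle with bit $1$ and $s_\alpha(v)>0$.
We give color $\alpha$ to a set $I$ of active vertices with the following properties.
\begin{itemize}
\item[(a)] An active vertex belongs to $I$ if and only if it has no outneighbor in $I$.
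\item[(b)] If $C$ is one of the $t$ cycles, all its vertices are active, and none of them has an outneighbor in $I\setminus V(C)$, then
$I\cap V(C)$ is the set of vertices of $C$ on the side chosen by its mode.
\end{itemize}

To find $I$, order the sets of active vertices by putting $S\preceq S'$ if $S\cap A\subseteq S'\cap A$ and $S\cap B\supseteq S'\cap B$.
Let $T(S)$ be the set of active vertices with no outneighbor in $S$; the map $T$ is order-preserving.
Partition the active vertices into parts, namely those of the $t$ cycles that are entirely active, and singletons.
For a part $X$, consider the map $J\mapsto T((S\setminus X)\cup J)\cap X$ on the subsets of $X$. Let $T_X(S)$ be its greatest fixed point if $X$ is a cycle
with side $A$, and its least fixed point otherwise. These fixed points arise by iterating the map from $X\cap A$ and from $X\cap B$, respectively,
so $T_X$ is order-preserving. Hence $S\mapsto\bigcup_X T_X(S)$ has a fixed point $I$. We have $T(I)=I$, which is (a).
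In the situation of (b) with $X=V(C)$, both $X\cap A$ and $X\cap B$ are fixed points of the map defining $T_X(I)$, and so (b) holds as well.

By (a), the set $I$ is independent. If $v$ stays uncolored, then $s_{\alpha+1}(v)-s_\alpha(v)$ is the number of its outneighbors in $I$, reduced by one if $\alpha\in L(v)$.
This can be negative only if $\alpha\in L(v)$ and $v$ is not active, and then $s_\alpha(v)>0$.
So slacks never become negative. In particular, no vertex is uncolored after round $N$, and we obtain an $L$-coloring.

It remains to show that each $L$-coloring $\varphi$ results from at most $7^t$ of the $8^t$ choices of modes.
Let $C$ be one of the cycles. If the outcome is $\varphi$, then in round $\alpha$ we have $I=\varphi^{-1}(\alpha)$, and the uncolored vertices are those $v$ with
$\varphi(v)\ge\alpha$. So $\varphi$ and the mode of $C$ alone determine the slacks and the active vertices on $C$.
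Call a mode of $C$ \emph{consistent} with $\varphi$ if, with these definitions, in every round the vertices of $I\cap V(C)$ are active and (a) and (b) hold on $C$.
It suffices to find one inconsistent mode of $C$.

Suppose that all eight modes are consistent. Fix a direction of $C$ and a vertex $v\in V(C)$. A mode with bit $0$ shows that $s_\alpha(v)$ is non-decreasing for $\alpha\le\varphi(v)$.
A mode with bit $1$ shows that $s_{\varphi(v)}(v)\le 0$. Thus the slack of $v$ is always zero. Consequently, for either direction of $C$ and for every $\alpha<\varphi(v)$,
\begin{equation}\label{eq-tight}
\text{$v$ has one outneighbor of color $\alpha$ if $\alpha\in L(v)$, and none otherwise.}
\end{equation}
Let $\alpha$ be the least color on $C$, and let $u,v,w$ be consecutive vertices of $C$ with $\varphi(u)=\alpha$.
Using (\ref{eq-tight}) for the direction in which $v$ points to $u$, we see that $\alpha\in L(v)$ and that no outneighbor of $v$ outside $C$ has color $\alpha$.
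Using it for the other direction, we get $\varphi(w)=\alpha$. Continuing around $C$, we find that $\alpha$ appears on every second vertex, and that the hypothesis of (b) holds
in round $\alpha$. The modes choosing the other side violate (b), which is a contradiction.
\end{proof}

Recall that every bipartite planar graph has an orientation with outdegrees at most two~\cite{at}. If the graph $G$ has $n$ vertices and $e$ edges, then at least $(2n-e)/2$
vertices have outdegree at most one. Delete a random color from the list of each of them. The graph remains colorable, while a fixed coloring
survives each deletion with probability $2/3$. This familiar argument gives, for every 3-list-assignment $L$,
\begin{equation}\label{eq-sparse}
P(G,L)\ge (3/2)^{(2n-e)/2}.
\end{equation}

\section{No separating 4-cycles}

A \emph{quadrangulation} is a plane graph all of whose faces are bounded by 4-cycles. With $n$ vertices, it has $2n-4$ edges and $n-2$ faces, and it is bipartite.
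We call it \emph{prime} if $n\ge 6$ and it has no separating 4-cycle. In a prime quadrangulation every 4-cycle bounds a face and there is no $K_{2,3}$ subgraph;
hence the minimum degree is at least three.

Let $K$ be the outer cycle. An orientation is \emph{standard} if the vertices of $K$ have outdegree one and the others, the \emph{inner} vertices, have outdegree two.
The edges of $K$ account for the whole outdegree of its vertices, so all other edges meeting $K$ point towards it.
Thus, if we color $K$ and remove these colors from the lists of the adjacent inner vertices, then Lemma~\ref{lemma-cycles} applies to the subgraph induced by the inner vertices.
We first show that a prime quadrangulation leaves much freedom in the choice of a standard orientation.

\begin{lemma}\label{lemma-orient}
Let $Q$ be a prime quadrangulation. For each inner vertex $u$, let non-negative numbers $\mu(u,v)$ with sum at most $1/6$ be assigned to its neighbors $v$.
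Then there is a probability distribution on standard orientations in which each inner vertex $u$ points to each neighbor $v$ with probability at least $\mu(u,v)$.
\end{lemma}
\begin{proof}
Let $d(u)$ be the prescribed outdegree of $u$, and put $\mu(u,v)=0$ for $u\in V(K)$. We seek numbers $\theta(u,v)\ge\mu(u,v)$ such that $\theta(u,v)+\theta(v,u)=1$ for each edge $uv$ and
$\sum_v\theta(u,v)\le d(u)$ for each vertex $u$. Since $\sum_u d(u)=|E(Q)|$, the last inequalities are then equalities, and by the integrality of the transportation polytope,
$\theta$ is a convex combination of standard orientations. By the max-flow min-cut theorem, $\theta$ exists if every set $X\subseteq V(Q)$ satisfies
\begin{equation}\label{eq-hall}
|E(Q[X])|+\sum_{u\in X,\,v\notin X}\mu(u,v)\le\sum_{u\in X}d(u).
\end{equation}
We can assume that $Q[X]$ is connected. If $|X|\le 4$, then (\ref{eq-hall}) follows from $|E(Q[X])|\le|X|$ and $\sum_v\mu(u,v)\le d(u)-1$.

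Let $|X|\ge 5$. A 4-face of $Q[X]$ contains no vertex of $Q$, as its boundary would be separating. So each vertex of $X$ with a neighbor outside $X$ is incident with
a face of $Q[X]$ of length at least six. By Euler's formula, the number of such vertices is at most
$$3\sum_f(|f|-4)=6\bigl(2|X|-4-|E(Q[X])|\bigr),$$
where $f$ ranges over the faces of $Q[X]$. Hence the left side of (\ref{eq-hall}) is at most $2|X|-4\le\sum_{u\in X}d(u)$.
\end{proof}

\begin{lemma}\label{lemma-prime}
There exists $c_0>1$ such that for every $n$-vertex prime quadrangulation $Q$ with a 3-list-assignment $L$, every $L$-coloring of the outer cycle $K$
extends to at least $c_0^n$ $L$-colorings of $Q$.
\end{lemma}
\begin{proof}
As $Q$ contains no $K_{2,3}$, each inner vertex has at most one neighbor in $K$. In a standard orientation it therefore has an inner outneighbor, and so there is a
directed cycle disjoint from $K$. By Lemma~\ref{lemma-cycles}, there are at least two extensions. Hence we can assume that $n$ is large.

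Let $\Delta=10^6$. A vertex is \emph{big} if it lies on $K$ or has degree greater than $\Delta$, and \emph{small} otherwise.
The number $b$ of big vertices is at most $4+4n/\Delta$. Let $f_0$ be the number of faces with no big vertex.

\medskip\noindent\emph{Case 1: $f_0\ge n/20000$.}
We find many directed faces, using the well-known description of orientations by potentials on faces (see~\cite{felsner}).
Apply Lemma~\ref{lemma-orient} with $\mu(u,v)=\eta=1/(6\Delta)$ for all small $u$, and $\mu(u,v)=0$ otherwise.
Let $A$ and $B$ be the sides of $Q$. For an edge $e$, let $x(e)$ be the probability that $e$ points from $A$ to $B$, and let $x_0(e)\in\{0,1\}$ indicate the same event in one
fixed standard orientation. With every edge regarded as going from $A$ to $B$, the function $x-x_0$ is a circulation. Hence there are real numbers $\pi(f)$, one for each face, such that
$x(e)=x_0(e)+\pi(l_e)-\pi(r_e)$, where $l_e$ and $r_e$ are the faces to the left and to the right of $e$. For any real $\xi$, the integer
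$$x_0(e)+\lfloor\pi(l_e)+\xi\rfloor-\lfloor\pi(r_e)+\xi\rfloor$$
differs from $x(e)\in[0,1]$ by less than one, and so it is $0$ or $1$. These integers differ from $x_0$ by a circulation, and thus describe a standard orientation $D_\xi$.

Let $f$ be a face with no big vertex. On its edges $\eta\le x(e)\le 1-\eta$, so the same rounding gives a standard orientation even after $\pi(f)$ is lowered by $\eta$.
If the fractional part of $\pi(f)+\xi$ is less than $\eta$, this orientation differs from $D_\xi$ exactly on the edges of $f$. Since the outdegrees agree, $f$ is then bounded by a directed cycle of $D_\xi$.
Averaging over $\xi\in[0,1)$, we get an orientation with at least $\eta f_0$ directed faces disjoint from $K$. A vertex of outdegree two lies on at most four directed faces,
so at least $\eta f_0/13$ of them are vertex-disjoint. Lemma~\ref{lemma-cycles} gives $(8/7)^{\eta f_0/13}$ extensions, as required.

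\medskip\noindent\emph{Case 2: $f_0<n/20000$.}
We first show that most of $Q$ consists of long paths, each running between two big vertices.
Let $f_2$ be the number of faces with at least two big vertices, and let $s$ be the sum of $\deg v-3$ over the small vertices $v$.
The degrees of the big vertices sum to $4n-8-3(n-b)-s$. Counting their incidences with faces shows that this sum is at least $n-2-f_0+f_2$. Therefore $f_2+s\le f_0+3b$.

A face is \emph{normal} if it has one big vertex and three small vertices of degree three. Small vertices of larger degree lie on at most $4s$ faces, so the number $m$ of abnormal faces
satisfies $m\le f_0+f_2+4s\le 5f_0+12b$. A vertex is \emph{regular} if it is small, lies only on normal faces, and has a big neighbor.
Suppose that a small vertex $x$ lies only on normal faces but has no big neighbor, and let $y$ be a neighbor of $x$. Then $y$ has degree three and its other two neighbors are big, so $y$ lies on an abnormal face.
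There are thus at most $12m$ such vertices $x$. Altogether, the number $r$ of irregular vertices satisfies
$$r\le b+4m+12m\le 80f_0+193b\le n/200.$$

A regular vertex has one big neighbor and two small neighbors, both of degree three. If $xyz$ is a path of regular vertices, then it lies on a face whose fourth vertex is big, so $x$ and $z$ have the same big neighbor.
Hence the regular vertices induce paths and cycles, along each of which the big neighbors alternate between two vertices.
A cycle together with its two big neighbors would be all of $Q$, which is impossible since $b\ge4$. So there are only paths, and at most $3r$ of them, because each has an irregular neighbor of degree three.

Consider one of these paths containing an edge $xy$, and let $h$ and $h'$ be the big neighbors of $x$ and $y$. They lie on opposite sides of $Q$.
They are not adjacent, since $hxyh'$ would bound an abnormal face. In particular, they do not both lie on $K$.
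The pairs $hh'$ arising in this way form a bipartite planar graph. Direct its edges meeting $K$ towards $K$, and orient the remaining edges with outdegrees at most two.
In the resulting digraph $F$, all outdegrees are at most four.

A \emph{segment} is a path $x_0x_1\ldots x_{20}$ of regular vertices such that the big neighbors $h$ of $x_0$ and $h'$ of $x_1$ form an arc $(h,h')$ of $F$. We call $h$ its \emph{owner}.
Any 22 consecutive regular vertices contain a segment, so we can fix at least $(n-r)/22-3r\ge n/40$ disjoint segments.
A \emph{request} at $h$ is a condition on a coloring $\varphi$ of the form $\varphi(h)\neq\gamma$ with $\gamma\in L(h)$, or $\varphi(h)\neq\varphi(h')$ with $(h,h')\in E(F)$.
There are at most seven requests at $h$.

We claim that for each segment there is a request at its owner such that \emph{every $L$-coloring $\varphi$ of $Q[\{h,h',x_0,x_{20}\}]$ satisfying the request extends to the segment in at least two ways}.
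Given $\varphi$, call $x_j$ \emph{safe} if it can be colored however $x_{j-1}$ and $x_{j+1}$ have been properly colored. For $i\in\{2,6,10,14,18\}$, we choose a request which ensures that one of $x_{i-1},x_i,x_{i+1}$ is safe.
\begin{itemize}
\item Suppose that some $\gamma\in L(x_i)$ is not in $L(x_{i-1})\cup L(x_{i+1})$. Then $x_i$ is safe whenever $\varphi(h)\neq\gamma$. We choose this request if $\gamma\in L(h)$. Otherwise no request is needed, and we choose $\varphi(h)\neq\varphi(h')$.
\item Suppose that $L(x_i)\subseteq L(x_{i-1})\cup L(x_{i+1})$. We choose $\varphi(h)\neq\varphi(h')$. If $\varphi(h)\notin L(x_i)$, then $x_i$ is safe.
Otherwise $\varphi(h)\in L(x_j)$ for some $j\in\{i-1,i+1\}$. Then $x_j$ can always receive $\varphi(h)$, since its neighbors are $h'$ and two neighbors of $h$.
\end{itemize}
Only four requests can be chosen here, so two of the five indices choose the same one. If that request holds, then there are safe vertices $x_j$ and $x_k$ with $j+2\le k$.
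Color greedily $x_1,\ldots,x_{j-1}$, then $x_{19},\ldots,x_{k+1}$, then $x_{j+1},\ldots,x_{k-1}$. Each of these vertices has at most two colored neighbors at its turn, and $x_{j+1}$ has only one.
Finish by coloring $x_j$ and $x_k$. This proves the claim.

For each owner $h$, keep only those of its segments that use the most frequent request at $h$, and let $w(h)$ be their number. Then $\sum_h w(h)\ge n/280$.
Let $y_h$ be the vertex $x_2$ of one of these segments, and apply Lemma~\ref{lemma-orient} with $\mu(h,y_h)=1/6$ and all other values zero.
We obtain a standard orientation in which the set $H$ of owners $h$ pointing to $y_h$ satisfies $\sum_{h\in H}w(h)\ge n/1680$.

Delete $x_1,\ldots,x_{19}$ from all kept segments with owner in $H$. Each $h\in H$ now has outdegree at most one. Enforce its request, either by removing $\gamma$ from $L(h)$ or by adding an edge directed from $h$ to $h'$.
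The graph is still bipartite, and every list is still larger than the outdegree. By Lemma~\ref{lemma-cycles}, the coloring of $K$ extends to this graph.
By the claim, the result extends to $Q$ in at least $2^{n/1680}$ ways.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nosep}]
We take $c\le 2$. Components are colored independently, and a vertex of degree at most one at least doubles the number of colorings. So we can assume that $G$ is connected and has minimum degree at least two.
By (\ref{eq-sparse}), we can also assume that $n\ge 6$. Let $\sigma=2n-|E(G)|$.

In each face whose boundary walk $v_1\ldots v_k$ has length $k\ge 6$, draw two nested cycles $v'_1\ldots v'_k$ and $v''_1\ldots v''_k$, the paths $v_iv'_iv''_i$, and a central vertex adjacent to the vertices $v''_i$ with $i$ even.
This gives a quadrangulation $Q$. The minimum degree ensures that $v_i\neq v_{i+2}$ for every $i$ (modulo $k$), and it follows that each new 4-cycle bounds a face. Each 4-cycle of $G$ still bounds a face, too. Thus $Q$ is prime.

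As $2k+1\le 13(k-4)/2$, Euler's formula shows that at most $13\sigma$ vertices were added. Give them arbitrary lists of size three. By Lemma~\ref{lemma-prime} and (\ref{eq-sparse}),
$$c_0^n\le 3^{13\sigma}P(G,L)\le (3/2)^{39\sigma}P(G,L)\le P(G,L)^{79}.\qedhere$$
\end{proof}

\section{Stacked quadrangulations}

Lemma~\ref{lemma-prime} has no analogue for stacked quadrangulations, where a coloring of the outer cycle may force all other colors.
Instead, we build two colorings at once and never let them merge. The idea of propagating several colorings together comes from list packing~\cite{ccz}.
To gain entropy, we allow the two colorings to agree on a sparse set of vertices.

\begin{proof}[Proof of Theorem~\ref{thm-stacked}]
Let $v_1v_2v_3v_4$ be the outer cycle of $G$. It is convenient to start from an auxiliary cycle $w_1w_2w_3w_4$ with pairwise disjoint lists of size three, and to insert $v_1$ adjacent to $w_2,w_4$,
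then $v_2$ adjacent to $v_1,w_3$, then $v_3$ adjacent to $v_2,w_4$, then $v_4$ adjacent to $v_1,v_3$, and then the rest of $G$.

If $x$ is inserted in a face $apbq$ and joined to $a$ and $b$, then $a,b$ are its \emph{parents} and $p,q$ are its \emph{siblings}. The new pairs of opposite vertices of faces are $\{x,p\}$ and $\{x,q\}$.
Consequently, for each $x\in V(G)\setminus\{v_1\}$, one parent $y(x)$ belongs to $G$ and the other parent is a sibling of $y(x)$.

Mark each vertex of $G$ independently with probability $1/2$, and let $R$ be the set of marked vertices with no marked sibling.
Call $x\neq v_1$ \emph{useful} if both $x$ and $y(x)$ are in $R$. These two events have probability at least $1/8$ each, and they depend on marks on opposite sides of the bipartition.
So we can fix $R$ with at least $(n-1)/64$ useful vertices.

We construct random colorings $\varphi$ and $\varphi'$. Fix them on the auxiliary cycle so that $\varphi(w_i)\neq\varphi'(w_i)$ for all $i$, and process the other vertices in the order of insertion.
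For a vertex $x$ with parents $a,b$, let
$$S_x=L(x)\setminus\{\varphi(a),\varphi(b)\}\quad\text{and}\quad S'_x=L(x)\setminus\{\varphi'(a),\varphi'(b)\}.$$
A pair $(s,t)\in S_x\times S'_x$ is \emph{admissible} if
\begin{itemize}
\item $s\neq t$ or $x\in R$, and
\item $(s,t)\neq(\varphi'(p),\varphi(p))$ for each sibling $p$ of $x$.
\end{itemize}
We choose $(\varphi(x),\varphi'(x))$ uniformly among the admissible pairs. These rules maintain the following for any two opposite vertices $a,b$ of a face:
the colorings differ on at least one of them, and $(\varphi(a),\varphi'(a))\neq(\varphi'(b),\varphi(b))$. In particular, $\{\varphi(a),\varphi(b)\}\neq\{\varphi'(a),\varphi'(b)\}$.
We need three observations.

First, \emph{there is always an admissible pair $(s,t)$ with $s\neq t$}. Indeed, $S_x$ and $S'_x$ are non-empty and are not the same singleton, so there are distinct $s\in S_x$ and $t\in S'_x$.
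Suppose that $(s,t)$ is not admissible, so that $(t,s)=(\varphi(p),\varphi'(p))$ for a sibling $p$. Since $p$ is adjacent to both parents of $x$, we have $(t,s)\in S_x\times S'_x$.
This pair differs from $(\varphi'(p),\varphi(p))=(s,t)$. It also differs from $(\varphi'(q),\varphi(q))$ for the other sibling $q$, because $p$ and $q$ were opposite on a face. So $(t,s)$ is admissible.

Second, \emph{if $x\in R$ and $|S_x|+|S'_x|\ge 3$, then there are at least two admissible pairs}. The siblings of $x$ are not in $R$, so $(s,s)$ is admissible for every $s\in S_x\cap S'_x$, and we are done if such an $s$ exists.
If $S_x\cap S'_x=\emptyset$, then every pair in $S_x\times S'_x$ is admissible, since we have just seen that an inadmissible pair of distinct colors has both its colors in $S_x\cap S'_x$.

Third, \emph{if $x$ is useful, then regardless of the earlier choices, some admissible pair for $y=y(x)$ leads to $|S_x|+|S'_x|\ge 3$}.
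Let $p$ be the other parent of $x$, and let $(i,j)=(\varphi(p),\varphi'(p))$. As $p$ is a sibling of $y\in R$, we have $i\neq j$. Take an admissible pair $(s,t)$ for $y$ with $s\neq t$.
If it leads to $|S_x|=|S'_x|=1$, then $\{i,s\}$ and $\{j,t\}$ are two-element subsets of $L(x)$, and so $s=j$ or $t=i$. By symmetry, assume that $s=j$.
Then $j\in S_y$, and also $j\in S'_y$, because $p$ is adjacent to both parents of $y$. Hence $(j,j)$ is admissible for $y$. This choice gives $\varphi'(y)=\varphi'(p)$, and so $|S'_x|\ge 2$.

There are at most nine admissible pairs for $y(x)$. Thus each useful vertex $x$ has at least two admissible pairs with probability at least $1/9$.
By the chain rule, the entropy of $(\varphi,\varphi')$ is at least $(n-1)/576$ bits. Since the colors of the auxiliary cycle are fixed, it is at most $2\log_2P(G,L)$.
\end{proof}

The general bound follows by playing the two exponential bounds against each other, much as chains and antichains of 5-cycles are used in~\cite{adpt}.

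\begin{proof}[Proof of Theorem~\ref{thm-all}]
If one side of $G$ has at most one vertex, then $G$ is a forest and $P(G,L)\ge 2^n$. Otherwise, by adding edges we can assume that $G$ is a quadrangulation.
By repeatedly removing the interior of an innermost separating 4-cycle, we see that $G$ is built from its outer cycle $K$ in steps of two kinds.
A \emph{simple} step inserts a vertex of degree two in an inner face. A \emph{prime} step fills an inner face with the interior of a prime quadrangulation.

Let $p$ be the total number of vertices added by prime steps. Every coloring extends through a simple step, so Lemma~\ref{lemma-prime} gives $P(G,L)\ge c_0^p$.
The same argument shows that every $L$-coloring of a facial cycle of a quadrangulation extends to the whole graph.
Hence, if a subgraph $H$ of $G$ is a quadrangulation, then each $L$-coloring of $H$ extends into every face of $H$, and $P(G,L)\ge P(H,L)$.

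A prime step adding $k$ vertices creates $k+1\le 2k$ faces. Call the boundaries of all these faces, as well as $K$, the \emph{roots}; there are at most $2p+1$ of them.
Assign each vertex added by a simple step to the innermost root having it in its interior. A root together with the vertices assigned to it forms a stacked quadrangulation,
and the largest of these has at least $(n-p)/(2p+1)$ vertices. If $p\ge\sqrt n$, we are done. Otherwise $(n-p)/(2p+1)\ge\sqrt n/5$, and we apply Theorem~\ref{thm-stacked}.
\end{proof}

\section{The construction}

We follow the scheme of Dvo\v{r}\'ak and Postle~\cite{dp}: a recursive gadget in which one state of the terminals determines the whole coloring, and every coloring puts at least one subgadget in that state.

Each vertex $v$ has a \emph{default} color $d(v)\in\{1,\ldots,7\}$. Whenever we add a vertex $v$, we join it to two earlier vertices $u,u'$ and give it the list $\{d(u),d(u'),d(v)\}$; these three colors will always be distinct.
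For vertices $a$ and $b$ with $d(a)\neq d(b)$ and an integer $\ell\ge 0$, we define a graph $T(a,b,\ell)$. The graph $T(a,b,0)$ consists of $a$ and $b$ only.
For $\ell>0$, let $M$ be the set of the five colors other than $d(a)$ and $d(b)$, and proceed as follows.
\begin{itemize}
\item For each $s\in M$, add a vertex $x_s$ with default color $s$, adjacent to $a$ and $b$.
\item For each $r\in M$ and each two-element set $\{s,t\}\subseteq M\setminus\{r\}$, add a vertex with default color $r$, adjacent to $x_s$ and $x_t$. Let $Y$ be the set of these 30 vertices.
\item For each of the 360 pairs $\{y,y'\}\subseteq Y$ with $d(y)\neq d(y')$, add a copy of $T(y,y',\ell-1)$.
\end{itemize}
This graph is 2-degenerate and bipartite, with $a$, $b$, and $Y$ on the same side.
Say that an $L$-coloring $\varphi$ \emph{locks} a pair $\{u,v\}$ with $d(u)\neq d(v)$ if $\{\varphi(u),\varphi(v)\}=\{d(u),d(v)\}$.
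If $\{a,b\}$ is locked, then all other vertices of $T(a,b,\ell)$ must receive their default colors.

\begin{lemma}\label{lemma-lock}
For $\ell>0$, every $L$-coloring $\varphi$ of $T(a,b,\ell)$ locks a pair of vertices of $Y$.
\end{lemma}
\begin{proof}
If two vertices of $Y$ with different default colors both receive them, then they form a locked pair. Otherwise, there is a four-element set $M'\subset M$ such that $\varphi(y)\neq d(y)$ for all $y\in Y$ with $d(y)\in M'$.
For $r\in M'$, the colors used on the vertices of $Y$ with default color $r$ meet every two-element subset of $M\setminus\{r\}$. So there are at least three of them, and at least two lie in $M'\setminus\{r\}$.
Thus at least eight ordered pairs of distinct elements of $M'$ have the form $(d(y),\varphi(y))$ with $y\in Y$. As $M'$ has only six two-element subsets, two of these ordered pairs are reverses of each other,
and the corresponding vertices form a locked pair.
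\end{proof}

Let $N_\ell$ be the largest number of extensions to $T(a,b,\ell)$ of any coloring of $a$ and $b$. Then $N_0=1$, and Lemma~\ref{lemma-lock} gives $N_\ell\le 3^{35}N_{\ell-1}^{359}$. Therefore
$$\log_3N_\ell\le 35\cdot\frac{359^\ell-1}{358}\le\frac{359^\ell}{10}.$$
For $\ell\ge 1$, the number $n$ of vertices of $T(a,b,\ell)$ is at least $2+35\cdot 360^{\ell-1}$. Hence $n\ge 37$ and $359^\ell\le(11n)^\beta\le 11n^\beta$.
With any lists of size three at $a$ and $b$, the number of $L$-colorings is thus at most
$$9N_\ell\le 9\cdot 3^{1.1n^\beta}\le 4^{n^\beta},$$
and Theorem~\ref{thm-few} follows.

\begin{thebibliography}{99}

\bibitem{at}
{\sc N.~Alon and M.~Tarsi}, {\em Colorings and orientations of graphs}, Combinatorica, 12 (1992), pp.~125--134.

\bibitem{adpt}
{\sc A.~Asadi, Z.~Dvo\v{r}\'ak, L.~Postle, and R.~Thomas}, {\em Sub-exponentially many 3-colorings of triangle-free planar graphs}, J. Combin. Theory Ser. B, 103 (2013), pp.~706--712.

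\bibitem{bk}
{\sc A.~Bernshteyn and A.~Kostochka}, {\em On differences between DP-coloring and list coloring}, Siberian Adv. Math., 29 (2019), pp.~183--189.

\bibitem{ccz}
{\sc S.~Cambie, W.~Cames van Batenburg, and X.~Zhu}, {\em Disjoint list-colorings for planar graphs}, arXiv:2312.17233.

\bibitem{dp}
{\sc Z.~Dvo\v{r}\'ak and L.~Postle}, {\em Triangle-free planar graphs with at most $64^{n^{0.731}}$ 3-colorings}, arXiv:2108.12669.

\bibitem{felsner}
{\sc S.~Felsner}, {\em Lattice structures from planar graphs}, Electron. J. Combin., 11 (2004), R15.

\bibitem{fleiner}
{\sc T.~Fleiner}, {\em A fixed-point approach to stable matchings and some applications}, Math. Oper. Res., 28 (2003), pp.~103--126.

\bibitem{kp}
{\sc T.~Kelly and L.~Postle}, {\em Exponentially many 4-list-colorings of triangle-free graphs on surfaces}, J. Graph Theory, 87 (2018), pp.~230--238.

\bibitem{thom5}
{\sc C.~Thomassen}, {\em Exponentially many 5-list-colorings of planar graphs}, J. Combin. Theory Ser. B, 97 (2007), pp.~571--583.

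\bibitem{thom3}
{\sc C.~Thomassen}, {\em Many 3-colorings of triangle-free planar graphs}, J. Combin. Theory Ser. B, 97 (2007), pp.~334--349.

\bibitem{thomsep}
{\sc C.~Thomassen}, {\em Exponentially many 3-colorings of planar triangle-free graphs with no short separating cycles}, J. Combin. Theory Ser. B, 158 (2023), pp.~301--312.

\bibitem{voigt}
{\sc M.~Voigt}, {\em A not 3-choosable planar graph without 3-cycles}, Discrete Math., 146 (1995), pp.~325--328.

\end{thebibliography}
\end{document}
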